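\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bR{\mathbb{R}}
\newcommand\bC{\mathbb{C}}
\newcommand\bD{\mathbb{D}}
\newcommand\bM{\mathbb{M}}
\newcommand\cL{\mathcal{L}}
\newcommand\cG{\mathcal{G}}
\newcommand\cS{\mathcal{S}}
\newcommand\cU{\mathcal{U}}
\newcommand\E{{\sf E}}
\renewcommand\L{{\sf L}}
\newcommand\dashint{\mathop{\mathrlap{\,-}\!\int}\nolimits}

\begin{document}

\title[The exact range of Morrey exponents of the drift]
{On the exact range of Morrey exponents of the drift for parabolic
equations in odd mixed-norm Morrey-Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
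We consider second-order parabolic equations in the whole space whose main
coefficients are measurable in $t$ and have small mean oscillation in $x$.
Krylov proved their unique solvability in the Morrey-Sobolev spaces
$\E^{1,2}_{q,p,\beta}$, in which one integrates first in $t$, provided that
the drift is small in the critical Morrey class with exponents
$(q\beta,p\beta)$. We find all pairs of finite exponents $(q_0,p_0)$ that can
replace $(q\beta,p\beta)$, including all borderline cases. For instance, if
$q\le p$, any $q_0>q$ and $p_0>p$ will do, whatever $\beta$ is. For each pair
outside our range we construct a smooth drift of arbitrarily small norm which,
when added to the heat operator, destroys both the a priori estimate and the
unique solvability.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$ and write the points of $\bR^{d+1}$ as $z=(t,x)$, $t\in\bR$,
$x=(x^1,\dots,x^d)\in\bR^d$. This article is about the equation
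\begin{equation}\label{eq}
\cL u-\lambda u=f,\qquad \cL u:=\partial_tu+a^{ij}D_{ij}u+b^iD_iu,
\end{equation}
in the Morrey spaces $\E_{q,p,\beta}$ built on the ``odd'' mixed norm
\begin{equation}\label{odd}
\|f\|_{\L_{q,p}}=\Big(\int_{\bR^d}\Big(\int_\bR|f|^q\,dt\Big)^{p/q}dx\Big)^{1/p}.
\end{equation}
Krylov \cite{Kr_odd} proved that \eqref{eq} is uniquely solvable in
$\E^{1,2}_{q,p,\beta}$ for $1<\beta\le d/p+2/q$ and large $\lambda$, if $a$
has small mean oscillation in $x$ and $b$ is small in $\E_{q\beta,p\beta,1}$.
The last index $1$ is dictated by scaling. The exponents $(q\beta,p\beta)$
come from H\"older's inequality and an embedding theorem, and they make the
assumption on $b$ more restrictive as $\beta$ grows.

We determine exactly for which $q_0,p_0\in(1,\infty)$ the class
$\E_{q_0,p_0,1}$ can be used instead. It is necessary that $q_0\ge q$ and
$p_0\ge p$. Away from the lines $q_0=q$, $p_0=p$, $p_0=q$ the answer is that
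one needs
\[
\text{either}\quad p_0>q\quad\text{or}\quad\Lambda\le1,
\]
where $\Lambda$ is the explicit number in \eqref{Lambda}. The first
alternative does not involve $\beta$, and it compares the \emph{spatial}
exponent of $b$ with the \emph{temporal} exponent of $f$. The three lines are
settled as well. We also remove the dependence of the constants on the scale
at which the oscillation of $a$ is small and, under the first alternative, on
the scale at which $b$ is small.

Here is how this relates to earlier work. Solvability for the customary order
of integration is treated in \cite{Kr_NoDEA}; see also
\cite{Kr_ess} and the book \cite{Kr_book}, where such results are applied to
It\^o equations. Without mixed norms it is well known that a Morrey
coefficient need only be slightly more summable than the solution. This is the
Fefferman-Phong inequality \cite{Fe}, \cite{CF_90}. Its version for Morrey
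spaces goes back to Olsen \cite{Ol}, and Sawano, Sugano, and Tanaka \cite{SST}
sharpened it and showed that it fails at the endpoint. The parabolic version
in $L_p$ is the parabolic Adams theorem of \cite{Kr_Ad}, \cite{Kr_Ad26}; see
also \cite{Kr_Sob} and \cite{Ki}.

The closest mixed-norm estimate that we know of is in Section 2 of
\cite{Kr_heat}. There the spatial Morrey norm of $b(t,\cdot)$, with an exponent
$p_0>p\vee q$, is assumed to be bounded uniformly in $t$. Such $b$ belong to
$\E_{p_0,p_0,1}$ and fall under our case (A1) with $q_0=p_0$. For Olsen's
inequality in mixed Morrey spaces see \cite{NOSS}, and for the mixed-norm
Hardy-Littlewood-Sobolev inequality see \cite{CS}. We have not found in the
literature a description of the whole range of exponents, or necessity results
for equation \eqref{eq} of the kind given here.

Several of our tools are borrowed. Morrey estimates are derived from weighted
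ones by the idea of Chiarenza and Frasca \cite{CF_87}, which is also used in
\cite{Kr_odd}. Potentials are estimated by Hedberg's splitting \cite{He},
\cite{Ad}, by principal cubes as in \cite{Pe}, and by a lemma of Grafakos and
Kalton \cite{GK}. Cantor-type sets are the traditional source of
counterexamples to trace inequalities (cf.\ \cite{SST}).

We finish the introduction with notation. We write $D_i=\partial/\partial x^i$,
$D_{ij}=D_iD_j$, $Du=(D_iu)$, $D^2u=(D_{ij}u)$, and
$C_0^\infty=C_0^\infty(\bR^{d+1})$. The indicator of $\Gamma$ is $I_\Gamma$,
and $\dashint_\Gamma$ is the average over $\Gamma$. By $\bC_\rho$ we denote
the set of all translates of $[0,\rho^2)\times\{|x|<\rho\}$, and
\[
\bM f(z)=\sup\Big\{\dashint_C|f|:\ z\in C\in\bC_\rho,\ \rho>0\Big\}.
\]
For a product set $Q=J\times B\subset\bR\times\bR^d$ put
\[
\|f\|_{q,p;Q}=\Big(\dashint_B\Big(\dashint_J|f|^q\,dt\Big)^{p/q}dx\Big)^{1/p}.
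\]
This quantity is nondecreasing in $q$ and in $p$. The letters $N$ and $c$
stand for positive constants, which may change from line to line, and
$X\asymp Y$ means $cY\le X\le NY$. We will often use the fact that $\bM$ is
bounded in $\L_{q,p}$ for $q,p\in(1,\infty)$. It follows from \cite{Ba}, since
$\bM$ is dominated by the composition of the maximal operators in $x$ and in
$t$.

\section{Main result}

Throughout the article we fix $\delta\in(0,1]$ and
\begin{equation}\label{pq}
p,q,p_0,q_0\in(1,\infty),\qquad 1<\beta\le\frac dp+\frac2q .
\end{equation}
For $R>0$ set
\[
\|f\|_{(R)}=\sup_{\rho\le R}\ \sup_{C\in\bC_\rho}\rho^\beta\|f\|_{q,p;C}.
\]
The space $\E=\E_{q,p,\beta}$ is defined by the norm $\|f\|_\E=\|f\|_{(1)}$.
The space $\E^{1,2}=\E^{1,2}_{q,p,\beta}$ consists of the $u$ such that $u$
and its Sobolev derivatives $Du$, $D^2u$, $\partial_tu$ are in $\E$. It is
convenient to write
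\[
Hu=|\partial_tu|+|D^2u|,\qquad U_\lambda=\lambda|u|+\sqrt\lambda\,|Du|+Hu .
\]

Let $a(t,x)$ be a measurable symmetric matrix with eigenvalues in
$[\delta,\delta^{-1}]$, and let $b(t,x)$ be measurable and $\bR^d$-valued. As
in \cite{Kr_odd}, put
\begin{gather*}
a^\#_\rho=\sup_{r\le\rho}\ \sup_{J\times B\in\bC_r}\dashint_{J\times B}
\Big|a(t,x)-\dashint_Ba(t,y)\,dy\Big|\,dxdt,\\
\bar b_{q_0,p_0,\rho}=\sup_{r\le\rho}\ \sup_{C\in\bC_r}r\|b\|_{q_0,p_0;C}.
\end{gather*}
Finally, introduce
\begin{equation}\label{Lambda}
\Lambda=\max\Big\{\frac\xi{p_0}+\frac\zeta{q_0}:\ 0\le\xi\le d,\ \
0\le\zeta\le2,\ \ \frac\xi p+\frac\zeta q\le\beta\Big\}.
\end{equation}
With $\mu=p/p_0$ and $\nu=q/q_0$ we have
\begin{equation}\label{Lambda2}
\Lambda=\begin{cases}
\nu\beta+(\mu-\nu)\big(\beta\wedge\frac dp\big)&\text{if }\mu\ge\nu,\\[2pt]
\mu\beta+(\nu-\mu)\big(\beta\wedge\frac2q\big)&\text{if }\nu\ge\mu.
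\end{cases}
\end{equation}

\begin{definition}\label{def}
The pair $(q_0,p_0)$ is \emph{admissible} if $q_0\ge q$, $p_0\ge p$, and at
least one of the following holds:
\begin{itemize}
\item[(A1)] $p_0>p\vee q$ and $q_0>q$;
\item[(A2)] $p_0>p\vee q$ and $q_0=q>2$;
\item[(A3)] $p_0=q>d$ and $q_0>q$;
\item[(B1)] $\Lambda<1$;
\item[(B2)] $\Lambda=1$, and $p_0>p$ or $p\le q$;
\item[(B3)] $\Lambda=1$, $\beta=d/p+2/q$, and $1/p+1/q_0\ge1/q$.
\end{itemize}
An admissible pair is \emph{of type A} if one of (A1)--(A3) holds, and
\emph{of type B} if one of (B1)--(B3) holds.
\end{definition}

\begin{theorem}\label{main}
{\rm(i)} Let $(q_0,p_0)$ be admissible. Then there are positive constants
$\hat a=\hat a(d,\delta,p,q,\beta)$ and $\hat b,\lambda_0,N$, the last three
depending only on $d,\delta,p,q,\beta,p_0,q_0$, with the following property.
Let $\rho_a,\rho_b\in(0,1]$ and
\[
a^\#_{\rho_a}\le\hat a,\qquad\bar b_{q_0,p_0,\rho_b}\le\hat b,\qquad
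\lambda\ge\lambda_0(\rho_a\wedge\rho_b)^{-2}.
\]
Then $\cL-\lambda$ maps $\E^{1,2}$ onto $\E$ in a one-to-one way, and for any
$u\in\E^{1,2}$
\begin{equation}\label{apriori}
\|U_\lambda\|_\E\le N\rho_b^{-\kappa}\|\cL u-\lambda u\|_\E ,
\end{equation}
where $\kappa=0$ if the pair is of type A and $\kappa=\beta+2(1/p-1/q)_+$
otherwise.

{\rm(ii)} Suppose that $(q_0,p_0)$ is not admissible, and let
$a=(\delta^{ij})$. Then for any $\varepsilon>0$ there is an infinitely
differentiable $b$ with
\[
\bar b_{q_0,p_0,1}\le\varepsilon,\qquad
\lim_{\rho\downarrow0}\bar b_{q_0,p_0,\rho}=0,
\]
and there are $u_n\in C_0^\infty$ such that $u_n$ and $\cL u_n$ are bounded in
$\E$ while $\|D^2u_n\|_\E\to\infty$. Furthermore, there is no $\lambda\in\bR$
for which \eqref{eq} has a unique solution in $\E^{1,2}$ for every $f\in\E$.
\end{theorem}

Assertion (i) is proved in Section \ref{sec5}, on the basis of Sections
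\ref{sec3} and \ref{sec4}. Assertion (ii) is proved in Section \ref{sec6}.

\begin{remark}
For $(q_0,p_0)=(q\beta,p\beta)$ we have $\Lambda=1$ and (B2) holds. Thus
Theorem \ref{main} contains Theorem 2.1 of \cite{Kr_odd}. There $\hat b$ and
$N$ depend on $\rho_a$, and the exponent in place of $\kappa$ is
$d+2+\beta-d/p-2/q$, which is always larger than ours.

More generally, $(sq,sp)$ is admissible if and only if
\[
s\ge\beta,\quad\text{or}\quad s>1\vee\frac qp,\quad\text{or}\quad
s=\frac qp>1\ \text{ and }\ q>d .
\]
Hence, along this ray, the exponents of \cite{Kr_odd} can be lowered if
$q<p\beta$ and cannot be lowered if $q>p\beta$. The same threshold governs the
power of $\rho_b$. For $(q\beta,p\beta)$ with $q<p\beta$ we have $\kappa=0$,
whereas a negative power of $\rho_b$ is unavoidable whenever $p_0<q$ (see
Remark \ref{loss}).
\end{remark}

\begin{remark}
Let $c>0$ be small. If $|b|=c/|x|$, then $\bar b_{q_0,p_0,1}<\infty$ exactly
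when $p_0<d$. The result of \cite{Kr_odd} applies if $p\beta<d$. Ours also
applies for every $\beta$ in \eqref{pq} as soon as $p\vee q<d$.

If $|b|=c|t|^{-1/2}$, then $\bar b_{q_0,p_0,1}<\infty$ exactly when $q_0<2$.
Here \cite{Kr_odd} needs $q\beta<2$, and the condition of \cite{Kr_heat} is
not satisfied. By (A1), it suffices that $q<2$, with any $p$ and $\beta$.
\end{remark}

\begin{remark}
Sections \ref{sec3}--\ref{sec5} treat $t$ and $x$ alike, apart from the
dimensions $2$ and $d$ attached to them. Therefore assertion (i) also holds
for the customary order of integration, after interchanging $(p,p_0,d)$ and
$(q,q_0,2)$ in Definition \ref{def} and in the formula for $\kappa$. The
counterexamples are not symmetric in this way, and we do not claim (ii) for
that order.
\end{remark}

\section{The case of zero drift}\label{sec3}

Set $\cL_0=\partial_t+a^{ij}D_{ij}$. We start from the following particular
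case of the weighted estimates of Dong and Kim (Sections 5 and 6 of
\cite{DK}). Arbitrary $\rho$ is reduced to $\rho=1$ by a parabolic dilation.

\begin{theorem}\label{DK}
Let $r\in(1,\infty)$ and $K\ge1$. There are positive $\hat a,\lambda_0,N$,
depending only on $d,\delta,r,K$, such that, if $\rho>0$,
$a^\#_\rho\le\hat a$, $\lambda\ge\lambda_0\rho^{-2}$, and $w$ is a weight with
$\bM w\le Kw$, then for any $u\in C_0^\infty$
\[
\int_{\bR^{d+1}}U_\lambda^r\,w\,dz\le N\int_{\bR^{d+1}}|\cL_0u-\lambda u|^rw\,dz .
\]
\end{theorem}

We also use the Coifman-Rochberg theorem \cite{CR}: if $s>1$ and $h\ge0$ is a
nonzero bounded function with compact support, then $w=(\bM h^s)^{1/s}$
satisfies $\bM w\le N(d,s)w$.

\begin{lemma}\label{cover}
If $0<\rho\le R$, then
$\|f\|_{(\rho)}\le\|f\|_{(R)}\le N(R/\rho)^{\beta+2(1/p-1/q)_+}\|f\|_{(\rho)}$.
\end{lemma}

\begin{proof}
Let $C\in\bC_{n\rho}$ with $n\ge1$. Cover $C$ by $Nn^d$ columns, each made of
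$Nn^2$ cylinders of $\bC_\rho$ with a common base. Let $m$ be the largest
$\L_{q,p}$-norm of $f$ on these cylinders. The norm of $f$ on a column is at
most $Nn^{2/(p\wedge q)}m$, so its norm on $C$ is at most
$Nn^{d/p+2/(p\wedge q)}m$. It remains to normalize.
\end{proof}

\begin{theorem}\label{zero}
There are positive $\hat a,\lambda_0,N$, depending only on
$d,\delta,p,q,\beta$, such that, if $R>0$, $a^\#_{\rho_a}\le\hat a$, and
$\lambda\ge\lambda_0(\rho_a\wedge R)^{-2}$, then for any $u\in\E^{1,2}$
\begin{equation}\label{zero1}
\|U_\lambda\|_{(R)}\le N\|\cL_0u-\lambda u\|_{(R)} .
\end{equation}
If $a=(\delta^{ij})$, then for these $\lambda$ and any $f\in\E$ there is
$u\in\E^{1,2}$ with $\cL_0u-\lambda u=f$.
\end{theorem}

\begin{proof}
By dilation we may assume that $R=1$. Put $f=\cL_0u-\lambda u$, and suppose
first that $u$ is supported in a cylinder of $\bC_2$. Since
$\beta\le d/p+2/q$, we then have
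\begin{equation}\label{allrho}
\|f\|_{q,p;C}\le N\rho^{-\beta}\|f\|_\E\qquad
\text{for all }\rho>0,\ C\in\bC_\rho .
\end{equation}
Fix $r\in(1,p\wedge q)$ and let $\tilde q,\tilde p$ be the exponents conjugate
to $q/r,p/r$. Fix $s\in(1,\tilde q\wedge\tilde p)$ such that
$(d+2)(1-1/s)<\beta r$.

Take $C\in\bC_\rho$, and let $C^i\in\bC_{2^i\rho}$ have the same center. Take
a nonzero bounded $h\ge0$, vanishing outside $C$, with
$\|h\|_{\tilde q,\tilde p;C}\le1$, and put $w=(\bM h^s)^{1/s}$. Then $w$ is
bounded, $w\ge h$ a.e., and
\[
\|w\|_{\tilde q,\tilde p;C^1}\le N,\qquad
w\le N2^{-i(d+2)/s}\ \text{ outside }C^i,\quad i\ge1 .
\]
Theorem \ref{DK} extends to our $u$ by mollification. Together with
H\"older's inequality and \eqref{allrho} it gives
\begin{align*}
\dashint_CU_\lambda^rh&\le\frac N{|C|}\int|f|^rw
\le N\|f\|^r_{q,p;C^1}+N\sum_{i\ge1}2^{i(d+2)(1-1/s)}\dashint_{C^{i+1}}|f|^r\\
&\le N\rho^{-\beta r}\|f\|_\E^r .
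\end{align*}
The supremum of the left-hand side over $h$ is $\|U_\lambda\|^r_{q,p;C}$, so
\eqref{zero1} holds for such $u$.

For general $u$ apply this to $\chi u$, where $\chi$ runs through the
translates of a smooth function that equals $1$ on a cylinder of $\bC_1$ and is
supported in a cylinder of $\bC_2$. For $\lambda\ge1$ we get
\[
\|U_\lambda\|_\E\le N\|f\|_\E+N\big\||u|+|Du|\big\|_\E
\le N\|f\|_\E+N\lambda^{-1/2}\|U_\lambda\|_\E .
\]
The last term is absorbed if $\lambda_0$ is large.

Finally, let $a=(\delta^{ij})$ and $f\in\E$. The mollifications $f_n$ of $f$
are bounded together with each of their derivatives, and
$\|f_n\|_\E\le\|f\|_\E$. The heat kernel formula gives solutions $u_n$ of
$\cL_0u_n-\lambda u_n=f_n$ with bounded derivatives. By \eqref{zero1} they are
bounded in $\E^{1,2}$. Along a subsequence $u_n$, $Du_n$, $D^2u_n$,
$\partial_tu_n$ converge weakly in $\L_{q,p}$ on each cylinder, and the limit
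is the required solution.
\end{proof}

\section{Dyadic potentials in mixed norms}\label{sec4}

For an integer $j$, the \emph{intervals of level $j$} are $4^{-j}[i,i+1)$,
$i\in\mathbb Z$, and the \emph{cubes of level $j$} are $2^{-j}(k+[0,1)^d)$,
$k\in\mathbb Z^d$. Their products $Q=J_Q\times B_Q$ are the \emph{boxes of
level $j$}. They form the family $\bD_j$, and we write $\ell_Q=2^{-j}$. Let
$\bD=\bigcup_{j\ge0}\bD_j$ and $Q_0=[0,1)^{d+1}$.

Denote by $\langle f\rangle_Q$ the average of $f$ over $Q$, and by $f_{|j}$ the
function equal to $\langle f\rangle_Q$ on each $Q\in\bD_j$. For $f\ge0$ set
\[
Pf=\sum_{j\ge0}2^{-j}f_{|j},\qquad Mf=\sup_{j\ge0}f_{|j}\le N\bM f .
\]
Also set
\[
[f]_\beta=\sup_{Q\in\bD}\ell_Q^\beta\|f\|_{q,p;Q},\qquad
[b]_*=\sup_{Q\in\bD}\ell_Q\|b\|_{q_0,p_0;Q}.
\]
Boxes and cylinders of comparable size are covered by boundedly many of each
other. Hence
\begin{equation}\label{equiv}
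[b]_*\asymp\bar b_{q_0,p_0,1},\qquad
\|f\|_{(R)}\asymp\sup_{Q:\,\ell_Q\le R}\ell_Q^\beta\|f\|_{q,p;Q}\quad(R\ge1),
\end{equation}
with constants independent of $R$.

The following lemma is known (see \cite{GK} for $r\le1$). We include a short
proof.

\begin{lemma}\label{atoms}
Let $0<r\le1\le s$ or $1<r<s$. Let $B_i$ be dyadic cubes in $\bR^d$, not
necessarily distinct, and let $c_i>0$. Suppose that $g_i\ge0$ vanishes outside
$B_i$ and $\dashint_{B_i}g_i^s\le1$. Then
\[
\Big\|\sum_ic_ig_i\Big\|_{L_r(\bR^d)}\le
N(r,s)\Big\|\sum_ic_iI_{B_i}\Big\|_{L_r(\bR^d)} .
\]
\end{lemma}

\begin{proof}
We may assume that the sums are finite. Call them $G$ and $F$, respectively,
and let $\mathcal M$ be the dyadic maximal operator in $\bR^d$. The case $r=1$
is obvious. If $1<r<s$ and $\varphi\ge0$, then
\[
\int G\varphi\le\sum_ic_i|B_i|\Big(\dashint_{B_i}\varphi^{s'}\Big)^{1/s'}
\le\int F(\mathcal M\varphi^{s'})^{1/s'}\le N\|F\|_{L_r}\|\varphi\|_{L_{r'}},
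\]
because $s'<r'$.

If $r<1$, put $W=(\mathcal MF^{r/2})^{2/r}$, so that $\int W^r\le N\int F^r$.
On $B_i$, by Jensen's inequality,
\[
W^{r-1}\le\Big(\dashint_{B_i}F^{r/2}\Big)^{2(r-1)/r}\le\dashint_{B_i}F^{r-1}.
\]
Therefore $\int GW^{r-1}\le\sum_ic_i\int_{B_i}F^{r-1}=\int F^r$. It remains to
use H\"older's inequality
$\int G^r\le(\int GW^{r-1})^r(\int W^r)^{1-r}$.
\end{proof}

\begin{theorem}\label{typeA}
Let $(q_0,p_0)$ be admissible of type A. Then for any $b,f\ge0$
\[
\|bPf\|_{\L_{q,p}}\le N[b]_*\|f\|_{\L_{q,p}},\qquad N=N(d,p,q,p_0,q_0).
\]
\end{theorem}

\begin{proof}
Normalize $[b]_*=1$. After replacing $b$ with $(b\wedge n)+1$, we may assume
instead that $b$ is bounded, $b\ge1$, and $[b]_*\le2$.

\emph{Step 1.} We replace the sum over scales with an $\ell_q$-sum. On
$Q\in\bD$ define
\[
\theta_Q(t,x)=\begin{cases}
(\ell_Qb(t,x))^q&\text{in case (A1)},\\[2pt]
\dashint_{J_Q}(\ell_Qb(s,x))^q\,ds&\text{in case (A2)},\\[2pt]
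\dashint_{B_Q}(\ell_Qb(t,y))^q\,dy&\text{in case (A3)}.
\end{cases}
\]
If $Q'\subset Q$ is a box of the next level, then
$\theta_{Q'}\le2^{-\sigma}\theta_Q$ on $Q'$, where $\sigma$ equals $q$, $q-2$,
$q-d$, respectively. In each case $\sigma>0$.

Fix $\varepsilon\in(0,1)$ such that $q(1+\varepsilon)<q_0$ in cases (A1),
(A3), and $(p\vee q)(1+\varepsilon)<p_0$ in cases (A1), (A2). Put
\[
\omega_Q=(\theta_Q\vee\theta_Q^{-1})^\varepsilon,\qquad
h_Q=(\ell_Qb)^q\omega_QI_Q .
\]
The geometric decay of $\theta_Q$ shows that
$\sum_{Q\ni z}\omega_Q^{-1/(q-1)}(z)\le N$. Hence, by H\"older's inequality,
for any numbers $c_Q\ge0$
\begin{equation}\label{lq}
\Big(\sum_{Q\in\bD}c_Q\ell_Qb\,I_Q\Big)^q\le N\sum_{Q\in\bD}c_Q^qh_Q .
\end{equation}

\emph{Step 2.} Let $g_Q(x)=\dashint_{J_Q}h_Q(t,x)\,dt$. We claim that
\begin{equation}\label{gQ}
\dashint_{B_Q}g_Q^s\,dx\le N,
\end{equation}
where $s=p_0/(q(1+\varepsilon))$ in cases (A1), (A2), and $s=1$ in case (A3).

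Observe that $\theta_Q\omega_Q\le1+\theta_Q^{1+\varepsilon}$. In cases (A1)
and (A2) this yields
\[
g_Q\le1+\Big(\dashint_{J_Q}(\ell_Qb)^{q_0}dt\Big)^{q(1+\varepsilon)/q_0},
\]
and \eqref{gQ} follows from $[b]_*\le2$. In case (A3) we have
\[
\dashint_{B_Q}g_Q\,dx=\dashint_{J_Q}\theta_Q\omega_Q\,dt
\le1+\dashint_{J_Q}\theta_Q^{1+\varepsilon}dt .
\]
Here $1+\varepsilon<q_0/q$, and by Minkowski's inequality and $p_0=q$
\[
\Big(\dashint_{J_Q}\theta_Q^{q_0/q}dt\Big)^{q/q_0}
\le\dashint_{B_Q}\Big(\dashint_{J_Q}(\ell_Qb)^{q_0}dt\Big)^{q/q_0}dx\le2^q .
\]
This proves \eqref{gQ}. In all three cases $r=p/q$ and $s$ satisfy the
assumption of Lemma \ref{atoms}. In case (A3) this is because $p\le p_0=q$.

\emph{Step 3.} Let $\cS$ be the smallest family that contains all $S\in\bD_0$
with $\langle f\rangle_S>0$ and, together with each $S$, contains the maximal
boxes $Q\subset S$ with $\langle f\rangle_Q>2\langle f\rangle_S$. If $S$ is the
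smallest member of $\cS$ containing $Q$, then
$\langle f\rangle_Q\le2\langle f\rangle_S$. Along nested members of $\cS$ the
averages at least double. Thus
\[
Pf\le4\sum_{S\in\cS}\ell_S\langle f\rangle_SI_S,\qquad
\sum_{S\in\cS}\langle f\rangle_S^qI_S\le N(Mf)^q .
\]
By \eqref{lq}, \eqref{gQ}, and Lemma \ref{atoms},
\begin{align*}
\|bPf\|^q_{\L_{q,p}}
&\le N\Big\|\sum_{S\in\cS}\langle f\rangle_S^q|J_S|\,g_S\Big\|_{L_{p/q}(\bR^d)}
\le N\Big\|\sum_{S\in\cS}\langle f\rangle_S^q|J_S|\,I_{B_S}\Big\|_{L_{p/q}(\bR^d)}\\
&\le N\Big\|\int_\bR(Mf)^q\,dt\Big\|_{L_{p/q}(\bR^d)}\le N\|f\|^q_{\L_{q,p}} .
\qedhere
\end{align*}
\end{proof}

For pairs of type B we prove an embedding theorem in which the gains of
summability in $t$ and in $x$ need not be proportional. Define
$q_1,p_1\in(1,\infty]$ by
\[
\frac1{q_1}=\frac1q-\frac1{q_0}=\frac{1-\nu}q,\qquad
\frac1{p_1}=\frac1p-\frac1{p_0}=\frac{1-\mu}p .
\]

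\begin{theorem}\label{typeB}
Let $(q_0,p_0)$ be admissible of type B. Then for any $f\ge0$
\[
\|Pf\|_{q_1,p_1;Q_0}\le N[f]_\beta,\qquad N=N(d,p,q,\beta,p_0,q_0).
\]
\end{theorem}

\begin{proof}
We may assume that $f$ vanishes outside $Q_0$ and $[f]_\beta=1$. In this proof
$\|\cdot\|_r$ is the $L_r$-norm in $t$ for fixed $x$. Let
$G(x)=\|Mf(\cdot,x)\|_q$, so that $\|G\|_{L_p(\bR^d)}\le N$. By the inequalities
of Minkowski and H\"older,
\begin{equation}\label{basic}
\begin{gathered}
\|f_{|j}\|_q\le G\wedge2^{jd/p},\qquad
\|f_{|j}\|_\infty\le2^{j\beta}\wedge\big(4^{j/q}\|f_{|j}\|_q\big),\\
\|f_{|j}\|_{q_1}\le\|f_{|j}\|_q^{1-\nu}\|f_{|j}\|_\infty^\nu .
\end{gathered}
\end{equation}
We will repeatedly use the fact that for $\tau>1$, $0<\sigma<\theta$, $y\ge0$
\begin{equation}\label{geom}
\sum_{j\ge0}\tau^{-j\sigma}(\tau^j\wedge y)^\theta\le
N(\tau,\sigma,\theta)\,y^{\theta-\sigma}.
\end{equation}

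\emph{Case 1: $(\mu\vee\nu)\beta\le1$.} By \eqref{geom},
\[
Pf\le\sum_j2^{-j}(2^{j\beta}\wedge Mf)\le N(Mf)^{1-1/\beta}.
\]
This suffices, because $q_1(1-1/\beta)\le q$ and $p_1(1-1/\beta)\le p$.

Since $\Lambda\le1$, formula \eqref{Lambda2} shows that outside Case 1 either
$\nu>\mu$ and $\beta>2/q$, or $\mu>\nu$ and $\beta>d/p$.

\emph{Case 2: $\nu>\mu$, $\beta>2/q$.} Here
$2\nu/q+\mu(\beta-2/q)=\Lambda\le1$. With $\tau=2^{\beta-2/q}$ we get from
\eqref{basic}
\[
2^{-j}\|f_{|j}\|_{q_1}\le G^{1-\nu}\tau^{-j\mu}(\tau^j\wedge G)^\nu .
\]
Hence $\|Pf\|_{q_1}\le NG^{1-\mu}$, and the $L_{p_1}$-norm of $G^{1-\mu}$ is at
most $N$.

\emph{Case 3: $\mu>\nu$, $\beta>d/p$, and $\mu<1$ or $\Lambda<1$.} Here
$\Lambda=\nu\beta+(\mu-\nu)d/p$. With $\tau=2^{d/p}$ we get
\[
2^{-j}\|f_{|j}\|_{q_1}\le
2^{-j(1-\Lambda)}\tau^{-j(\mu-\nu)}(\tau^j\wedge G)^{1-\nu}.
\]
If $\mu<1$, the sum over $j$ is at most $NG^{1-\mu}$ by \eqref{geom}. If
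$\mu=1$ and $\Lambda<1$, it is at most $N$. Either bound suffices.

\emph{Case 4: $\mu=\Lambda=1>\nu$, $\beta>d/p$.} Now $p_1=\infty$ and
$1-d/p=\nu(\beta-d/p)$. Fix $x\in[0,1)^d$, let $B_j$ be the cube of level $j$
containing $x$, and put
\[
\varphi_j=2^{-jd/p}f_{|j}(\cdot,x),\qquad c_j=\|\varphi_j\|_q,\qquad
F(y)=\|f(\cdot,y)\|_q .
\]
We have
\[
c_j\le2^{jd(1-1/p)}\int_{B_j}F\,dy
\le\sum_{i\ge j}2^{-(i-j)d(1-1/p)}\|F\|_{L_p(B_i\setminus B_{i+1})},
\]
and therefore $\sum_jc_j^p\le N$.

Suppose that $p\le q$. Then $h=\sup_j\varphi_j$ satisfies
$\|h\|_q^q\le\sum_jc_j^q\le N$. With $\tau=2^{\beta-d/p}$ we find
\[
Pf(\cdot,x)\le\sum_j\tau^{-j\nu}(\tau^j\wedge h)\le Nh^{1-\nu},
\]
so that $\|Pf\|_{q_1}\le N$.

If $p>q$, then (B3) holds, which means that $1-d/p=2/q_0$ and $p\le q_1$. The
rest is the usual proof of the embedding of Besov spaces. By \eqref{basic}, the
functions $v_j=2^{-j}f_{|j}(\cdot,x)=4^{-j/q_0}\varphi_j$ satisfy
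\[
\|v_j\|_r\le c_j4^{j(1/q_1-1/r)},\qquad r\ge q .
\]
Take $r=(q_1-1)q/(q-1)$. Then $r>q_1$, and $\varepsilon=1/q_1-1/r$ satisfies
$(q_1-1)\varepsilon=1/q-1/q_1$. Consequently,
\begin{align*}
\int\Big(\sum_jv_j\Big)^{q_1}dt
&\le q_1\sum_j\int v_j\Big(\sum_{i\le j}v_i\Big)^{q_1-1}dt
\le q_1\sum_j\|v_j\|_q\Big(\sum_{i\le j}\|v_i\|_r\Big)^{q_1-1}\\
&\le q_1\sum_jc_j\Big(\sum_{i\le j}4^{-\varepsilon(j-i)}c_i\Big)^{q_1-1}
\le N\sum_jc_j^{q_1}\le N .\qedhere
\end{align*}
\end{proof}

\section{The first-order term and the proof of Theorem \ref{main} (i)}
\label{sec5}

For $h\in Q_0$ let $P^h$ be the operator $P$ constructed from the boxes shifted
by $h$.

\begin{lemma}\label{pointwise}
If $u$, $Du$, $D^2u$, $\partial_tu$ are locally summable, then almost
everywhere
\[
|Du|\le N(d)\int_{Q_0}P^hU_1\,dh .
\]
\end{lemma}

\begin{proof}
Let $V_j=(-4^{-j}/2,4^{-j}/2)\times(-2^{-j}/2,2^{-j}/2)^d$, and take
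$\chi\in C_0^\infty(V_0)$ equal to $1$ near the origin. For smooth $u$,
represent $\chi u(z+\cdot)$ as the heat potential of
$-(\partial_t+\Delta)(\chi u(z+\cdot))$. The spatial gradient of the heat kernel
is bounded by $N(|x|+\sqrt{|t|})^{-d-1}$. Hence
\begin{equation}\label{pw}
|Du(z)|\le N\sum_{j\ge0}2^{-j}\dashint_{z+V_j}U_1 .
\end{equation}
The right-hand side is the convolution of $U_1$ with a summable kernel of
compact support. Therefore \eqref{pw} extends to our $u$, for almost all $z$,
by mollification.

If $z'\in z+V_j$, the set of $h\in Q_0$ for which $z$ and $z'$ are in the same
box of $h+\bD_j$ has measure at least $2^{-d-1}$. By Fubini's theorem the
average in \eqref{pw} is at most $2^{d+1}$ times the mean over $h$ of the
average of $U_1$ over the box of $h+\bD_j$ containing $z$.
\end{proof}

\begin{theorem}\label{mult}
Let $(q_0,p_0)$ be admissible, $\rho>0$, and $\lambda\ge\rho^{-2}$. Let
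$R=\rho$ or, if the pair is of type A, let $R\ge\rho$ be arbitrary. Then for
any $u\in\E^{1,2}$
\[
\big\||b|\,|Du|\big\|_{(R)}\le N\bar b_{q_0,p_0,\rho}\|U_\lambda\|_{(R)},
\qquad N=N(d,p,q,\beta,p_0,q_0).
\]
\end{theorem}

\begin{proof}
By dilation we may assume that $\rho=1$, and then $U_1\le U_\lambda$. The norms
in the statement are translation invariant. In view of Lemma \ref{pointwise},
Minkowski's inequality, and \eqref{equiv}, it suffices to show that for
$b,f\ge0$ and $Q\in\bD_j$ with $\ell_Q\le R$
\begin{equation}\label{onQ}
\ell_Q^\beta\|bPf\|_{q,p;Q}\le N[b]_*\|f\|_{(R)} .
\end{equation}

If $j<0$, then $R>1$ and the pair is of type A. Since $Pf=P(fI_Q)$ on $Q$,
estimate \eqref{onQ} follows from Theorem \ref{typeA}.

If $Q=Q_0$, we have $\|bPf\|_{q,p;Q_0}\le N[b]_*[f]_\beta$. For type A this
follows from Theorem \ref{typeA}, and for type B from Theorem \ref{typeB} and
H\"older's inequality. For any $j\ge0$, mapping $Q$ onto $Q_0$ turns this into
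\[
\ell_Q^\beta\Big\|b\sum_{i\ge j}2^{-i}f_{|i}\Big\|_{q,p;Q}\le N[b]_*[f]_\beta .
\]
For the remaining terms, since $\beta>1$, $q_0\ge q$, and $p_0\ge p$,
\[
\sum_{0\le i<j}2^{-i}f_{|i}\le N\ell_Q^{1-\beta}[f]_\beta,\qquad
\|b\|_{q,p;Q}\le\ell_Q^{-1}[b]_* .
\]
This proves \eqref{onQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Take $\hat a$ and $\lambda_0\ge1$ from Theorem \ref{zero}. Let $R=1$ if the
pair is of type A and $R=\rho_b$ otherwise. By Theorem \ref{mult} with
$\rho=\rho_b$, the operator $\cL$ is bounded from $\E^{1,2}$ to $\E$. By the
same theorem and Theorem \ref{zero},
\[
\|U_\lambda\|_{(R)}\le N\|\cL u-\lambda u\|_{(R)}+N\hat b\|U_\lambda\|_{(R)} .
\]
Choose $\hat b$ so that $N\hat b\le1/2$. Then Lemma \ref{cover} gives
\eqref{apriori}.

For $\theta\in[0,1]$ the coefficients $\theta a+(1-\theta)(\delta^{ij})$ and
$\theta b$ satisfy the same assumptions as $a$ and $b$. For $\theta=0$ the
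equation is solvable by Theorem \ref{zero}. The method of continuity finishes
the proof.
\end{proof}

\section{Counterexamples and the proof of Theorem \ref{main} (ii)}\label{sec6}

Let $\cG$ be the set of bounded Borel functions vanishing outside $Q_0$, and
let $\cU$ be the set of $u\in C_0^\infty$ supported in the interior of $Q_0$.
Most of this section is spent on showing that $(q_0,p_0)$ is admissible
whenever there is $N$ such that
\begin{equation}\label{M}
\|gD_1u\|_{\L_{q,p}}\le N[g]_*[Hu]_\beta\qquad\text{for all }g\in\cG,\ u\in\cU.
\end{equation}
Along the way we meet, for $r=p$ and $r=q$, the estimate
\begin{equation}\label{Mr}
\|gD_1u\|_{\L_{q,r}}\le N[g]_*\|Hu\|_{\L_{q,r}}\qquad
\text{for all }g\in\cG,\ u\in\cU.
\end{equation}

For $Q\in\bD_j$ with lower corner $(t_0,x_0)$ and a function $F$ vanishing
outside $Q_0$ put
\[
F^Q(t,x)=F\big(4^j(t-t_0),2^j(x-x_0)\big).
\]
In the same sense we speak of the copy of a subset of $Q_0$, $[0,1)$, or
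$[0,1)^d$ in a box, an interval, or a cube.

Let $J_*=[1/4,1/2)$ and $B_*=J_*^d$. Fix $\phi(t,x)=\eta(t)\psi(x)\in\cU$ such
that $\eta\ge0$, $\eta=1$ on $J_*$, $\eta=0$ on $[3/4,1)$, and $D_1\psi=1$ on
$B_*$.

We need standard Cantor sets. Given $\xi\in[0,d]$, let $S_0=[0,1)^d$. Obtain
$S_j$ by keeping, in each cube of level $j-1$ in $S_{j-1}$, the fraction
$2^{\lfloor(j-1)\xi\rfloor-\lfloor j\xi\rfloor}$ of its $2^d$ subcubes of level
$j$. For $n\ge j$ the relative measure of $S_n$ in a cube of level $j$ in $S_j$
is then $\asymp2^{-(n-j)\xi}$. Given $\zeta\in[0,2]$, define $T_j\subset[0,1)$
in the same way, using the four subintervals of each interval. The relative
measure of $T_n$ in an interval of level $j$ in $T_j$ is
$\asymp2^{-(n-j)\zeta}$.

\begin{lemma}\label{order}
If $\|gD_1\phi\|_{\L_{q,r}}\le N[g]_*$ for all $g\in\cG$, then $q_0\ge q$ and
$p_0\ge r$.
\end{lemma}

\begin{proof}
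Take $F\in\cG$ and $n\ge2$, and let $g$ be the sum of the $F^Q$ over all
$Q\in\bD_n$ lying in $Q_0$. Then
\[
[g]_*\le\|F\|_{\L_{q_0,p_0}}\vee\big(2^{-n}\sup|F|\big),\qquad
\|gD_1\phi\|_{\L_{q,r}}\ge c\|F\|_{\L_{q,r}} .
\]
Letting $n\to\infty$ we get $\|F\|_{\L_{q,r}}\le N\|F\|_{\L_{q_0,p_0}}$. It
remains to take for $F$ the indicators of small product sets.
\end{proof}

The next lemma explains the role of $\Lambda$. It also explains why $p_0$ has
to be compared with $q$: if a singularity moves in space, integration in $t$
acts as integration in $x$.

\begin{lemma}\label{transfer}
If $\Lambda>1$ and \eqref{M} holds, then \eqref{Mr} holds for $r=p$ and for
$r=q$.
\end{lemma}

\begin{proof}
\emph{Step 1.} We show that for any $g_1,\dots,g_m\in\cG$ and
$u_1,\dots,u_m\in\cU$
\begin{equation}\label{vector}
\Big\|\Big(\frac1m\sum_i|g_iD_1u_i|^q\Big)^{1/q}\Big\|_{\L_{q,p}}
\le N\max_i[g_i]_*\,\Big\|\Big(\frac1m\sum_i(Hu_i)^q\Big)^{1/q}\Big\|_{\L_{q,p}}
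\end{equation}
with $N$ independent of $m$. For $m=1$ this is \eqref{Mr} with $r=p$. By adding
zero functions we may assume that $m$ is a power of $2$.

Multiplying a maximizer in \eqref{Lambda} by a number slightly less than $1$,
we find $\xi\in[0,d]$ and $\zeta\in[0,2)$ with
\[
\gamma:=\frac\xi p+\frac\zeta q<\beta,\qquad
\gamma_0:=\frac\xi{p_0}+\frac\zeta{q_0}>1 .
\]
Let $S_j,T_j$ be the corresponding Cantor sets and let $n$ be large. Label the
intervals of level $n$ in $T_n$, from left to right, cyclically by $1,\dots,m$.
The number of them inside an interval of level $j$ in $T_j$ is a power of $2$,
and it is $\asymp2^{(n-j)(2-\zeta)}$. Hence there is $k=k(m,\zeta)$ such that
for $j\le n-k$ every such interval contains all labels equally often.

For $Q\in\bD_{2n}$ lying in $T_{2n}\times S_{2n}$ let $i(Q)$ be the label of
the interval containing $J_Q$. Given $F_1,\dots,F_m\in\cG$, put
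\[
F=\sum_QF_{i(Q)}^Q,\qquad \bar F=\Big(\frac1m\sum_i|F_i|^q\Big)^{1/q}.
\]
Let $Q'\in\bD_j$. Then $F=0$ on $Q'$ unless $Q'\subset T_j\times S_j$, in which
case
\begin{equation}\label{dens}
\begin{aligned}
\|F\|_{q,p;Q'}&\asymp2^{-(2n-j)\gamma}\|\bar F\|_{\L_{q,p}}
&&\text{if }0\le j\le n-k,\\
\|F\|_{q,p;Q'}&\le N2^{-(2n-j)\gamma}\max_i\sup|F_i|&&\text{for all }j\ge0 .
\end{aligned}
\end{equation}

Now take
\[
g=2^{2n}\sum_Qg_{i(Q)}^Q,\qquad u=2^{-4n}\sum_Qu_{i(Q)}^Q .
\]
Then $gD_1u$ and $Hu$ are the functions $F$ corresponding to $F_i=g_iD_1u_i$
and to $F_i=Hu_i$. Let $X$ and $Y$ be the $\L_{q,p}$-norms on the left and on
the right in \eqref{vector}. Since $\gamma<\beta$, \eqref{dens} gives
\[
\|gD_1u\|_{\L_{q,p}}\ge c2^{-2n\gamma}X,\qquad
[Hu]_\beta\le N2^{-2n\gamma}\Big(Y+2^{-(n-k)(\beta-\gamma)}\max_i\sup Hu_i\Big).
\]

Next we estimate $\ell_{Q'}\|g\|_{q_0,p_0;Q'}$. For $j\ge2n$ it is at most
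$\max_i[g_i]_*$ by scaling. For $n\le j<2n$ only one label $i$ occurs in $Q'$,
and we get the bound
$N2^{(2n-j)(1-\gamma_0)}\|g_i\|_{\L_{q_0,p_0}}\le N[g_i]_*$. For $j<n$ we get
the bound $N2^{n(1-\gamma_0)}\max_i\sup|g_i|$, which tends to zero as
$n\to\infty$. Substituting $g$ and $u$ into \eqref{M} and letting $n\to\infty$
proves \eqref{vector}.

\emph{Step 2.} We prove \eqref{Mr} for $r=q$. Replacing $g,u$ with $g^Q,u^Q$
for $Q=[0,1/16)\times[0,1/4)^d$, we may assume that they vanish for
$x\notin[0,1/4)^d$. Apply \eqref{vector} to
\[
g_i(t,x)=g(t,x-y_i),\qquad u_i(t,x)=u(t,x-y_i),
\]
where the $y_i$ form a uniform grid in $[0,1/2)^d$. By \eqref{equiv} we have
$[g_i]_*\le N[g]_*$.

Let $F=gD_1u$ or $F=Hu$. As the grid is refined, the functions
$m^{-1}\sum_i\int|F(t,x-y_i)|^q\,dt$ converge boundedly and in $L_1(\bR^d)$ to
\[
2^d\int_{[0,1/2)^d}\int_\bR|F(t,x-y)|^q\,dtdy .
\]
This limit vanishes outside $[0,1)^d$, never exceeds $2^d\|F\|^q_{L_q}$, and
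equals $2^d\|F\|^q_{L_q}$ for $x\in B_*$. Hence \eqref{vector} yields
$\|gD_1u\|_{L_q}\le N[g]_*\|Hu\|_{L_q}$.
\end{proof}

\begin{lemma}\label{log}
Let $r\in(1,\infty)$, and suppose that there are $\xi\in[0,d]$ and
$\zeta\in[0,2]$ with
\[
\frac\xi r+\frac\zeta q=\frac\xi{p_0}+\frac\zeta{q_0}=1 .
\]
Then \eqref{Mr} does not hold.
\end{lemma}

\begin{proof}
Fix a large integer $L$. The constants below may depend on $L$. For $i\ge1$ put
\[
\sigma_i=2^{Ld+\lfloor(i-1)L\xi\rfloor-\lfloor iL\xi\rfloor},\qquad
\tau_i=2^{2L+\lfloor(i-1)L\zeta\rfloor-\lfloor iL\zeta\rfloor}.
\]
Choose $\sigma_i$ cubes of level $L$ in $[0,1)^d$ and, over each of them,
$\tau_i$ boxes of level $L$ in $Q_0$. Let $\Pi_i$ be the union of these boxes.
We claim that the choice can be made so that
\begin{equation}\label{sign}
D_1\phi\ge0\ \text{ on }\Pi_i,\qquad
D_1\phi=1\ \text{ on at least one box of }\Pi_i .
\end{equation}
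If $\xi>0$, then $\sigma_i\le2^{(L-2)d}$ for large $L$. We take all the cubes
in $B_*$ and at least one of the boxes in $J_*\times B_*$. If $\xi=0$, all
cubes must be taken, but now $\zeta>0$ and $\tau_i\le4^{L-1}$ for large $L$.
Over the cubes in $B_*$ we take time intervals in $J_*$, and over the other
cubes we take them in $[3/4,1)$. This gives \eqref{sign}.

Let $K_0=Q_0$, and let $K_i$ be the union of the copies of $\Pi_i$ in the boxes
of level $(i-1)L$ that make up $K_{i-1}$. Let $Q$ be a box of level $iL$ in
$K_i$ and $n\ge i$. The projection of $K_n\cap Q$ on $\bR^d$ has relative
measure $\asymp2^{-(n-i)L\xi}$ in $B_Q$. All nonempty sections of $K_n\cap Q$
with fixed $x$ have the same relative measure in $J_Q$, and it is
$\asymp2^{-(n-i)L\zeta}$. Consequently,
\[
\|I_{K_n}\|_{q_0,p_0;Q}\asymp2^{-(n-i)L},\qquad
\|I_{K_i}\|_{\L_{q,r}}\asymp2^{-iL}.
\]

Take
\[
g=2^{nL}I_{K_n},\qquad
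u=\sum_{i=0}^{n-1}\ \sum_{Q\in\bD_{iL},\,Q\subset K_i}\ell_Q\phi^Q .
\]
Then $[g]_*\le N$. With $s=q\wedge r$ we have
\[
Hu\le N\sum_{i<n}2^{iL}I_{K_i}\le N\Big(\sum_{i<n}(2^{iL}I_{K_i})^s\Big)^{1/s},
\]
since the sums are dominated by their largest terms. The triangle inequality in
$\L_{q/s,r/s}$ now gives $\|Hu\|_{\L_{q,r}}\le Nn^{1/s}$.

On the other hand, by \eqref{sign}, each of the $n$ sums
$\sum_Q(D_1\phi)^Q$ that make up $D_1u$ is nonnegative on $K_n$. Each of them
equals $1$ on at least the fraction $2^{-L(d+2)}$ of $K_n$. As the nonempty
sections of $K_n$ have equal measure, H\"older's inequality gives
\[
\|gD_1u\|_{\L_{q,r}}\ge\|g\|_{\L_{q,r}}\dashint_{K_n}D_1u\ge cn .
\]
Since $s>1$, this contradicts \eqref{Mr} for large $n$.
\end{proof}

\begin{lemma}\label{edge}
Let $p_0=p>q\vee d$, $q_0>q$, and $\Lambda\ge1$. If \eqref{M} holds, then
{\rm(B3)} holds.
\end{lemma}

\begin{proof}
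Put $\zeta=q_0(1-d/p)$ and $\gamma=d/p+\zeta/q$. Since
$\Lambda=d/p+\nu(\beta-d/p)\ge1$, we have
\[
0<\zeta/q\le\beta-d/p\le2/q .
\]
Thus $\gamma\le\beta$ and $\zeta\le2$. Moreover, $\zeta=2$ only if $\Lambda=1$
and $\beta=d/p+2/q$.

Take integers $k\ge l\ge1$ and put
\[
n=4^l,\qquad\varepsilon=2^{-k(2-\zeta)},\qquad j_i=k+2i\quad(i=1,\dots,n).
\]
In the $i$th interval of level $l$ in $[0,1)$ choose one interval of level $k$,
and let $T^i$ be the copy of $T_{j_i-k}$ in it. Then, for any interval $J$ of
level $j\ge0$,
\begin{equation}\label{Ti}
|T^i|\asymp\varepsilon2^{-j_i\zeta},\qquad
|T^i\cap J|\le N2^{-(j_i-j)\zeta}|J| .
\end{equation}
Let $B_1\subset[0,1)^d$ be a cube of level $j_1$, and let $B_{i+1}$ be the copy
of $B_*$ in $B_i$. Define
\[
u=\sum_{i=1}^n\ \sum_{Q\in\bD_{j_i},\,Q\subset T^i\times B_i}\ell_Q^{2-\gamma}\phi^Q,
\qquad
g=\frac{I_{B_{n+1}}(x)}{|B_{n+1}|^{1/p}}\sum_{i=1}^n2^{j_i\zeta/q_0}I_{T^i}(t).
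\]
For $x\in B_{n+1}$ we have $D_1u=2^{j_i(\gamma-1)}$ on at least a quarter of
$T^i$. Since $\zeta/q_0+\gamma-1=\zeta/q$, it follows that
\[
\|gD_1u\|_{\L_{q,p}}\ge c(n\varepsilon)^{1/q}.
\]

Now let $Q\subset Q_0$ be a box of level $j$. We have
$Hu\le N\sum_i2^{j_i\gamma}I_{T^i\times B_i}$ and
\[
\ell_Q\|g\|_{q_0,p;Q}\le
\Big(\sum_i2^{(j_i-j)\zeta}\frac{|T^i\cap J_Q|}{|J_Q|}\Big)^{1/q_0}.
\]
If $j\ge l$, then $J_Q$ meets at most one $T^i$. By \eqref{Ti} and the bound
$|B_i\cap B_Q|\le2^{-(j_i-j)d}|B_Q|$, both $\ell_Q\|g\|_{q_0,p;Q}$ and
$\ell_Q^\gamma\|Hu\|_{q,p;Q}$ are at most $N$.

If $j\le l$, then $J_Q$ contains $n4^{-j}$ of the sets $T^i$ and is disjoint
from the others. Hence
\[
\ell_Q\|g\|_{q_0,p;Q}\le N(n\varepsilon2^{-j\zeta})^{1/q_0}.
\]
Also, summing over these $i$ and using that geometric sums are dominated by
their largest terms, we get
\[
\Big(\int_{J_Q}(Hu)^q\,dt\Big)^{p/q}
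\le N\Big(\varepsilon\sum_i2^{j_idq/p}I_{B_i}\Big)^{p/q}
\le N\varepsilon^{p/q}\sum_i2^{j_id}I_{B_i}.
\]
Therefore
\[
\ell_Q^\gamma\|Hu\|_{q,p;Q}\le
N\big(2^{j(2-\zeta)}\varepsilon\big)^{1/q}\big(n4^{-j}\big)^{1/p}.
\]
The right-hand side is monotone in $j$, and for $j=l$ it is at most $N$. Since
$\ell_Q^\beta\le\ell_Q^\gamma$, estimate \eqref{M} implies that
\begin{equation}\label{test}
(n\varepsilon)^{1/q}\le
N\big(1+(n\varepsilon)^{1/q_0}\big)\big(1+n^{1/p}\varepsilon^{1/q}\big).
\end{equation}

Suppose that $\zeta<2$. Fix $\theta<1$ greater than both $q/p$ and $1-\zeta/2$,
and take $k=\lceil2\theta l/(2-\zeta)\rceil\ge l$. Then
$\varepsilon\asymp n^{-\theta}$. As $l\to\infty$, we have
$n\varepsilon\to\infty$ and $n^{1/p}\varepsilon^{1/q}\to0$. This contradicts
\eqref{test}, because $q_0>q$. Hence $\zeta=2$ and $\varepsilon=1$, and now
\eqref{test} gives $1/q\le1/q_0+1/p$.
\end{proof}

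\begin{theorem}\label{necessary}
If \eqref{M} holds, then $(q_0,p_0)$ is admissible.
\end{theorem}

\begin{proof}
By Lemma \ref{order}, $q_0\ge q$ and $p_0\ge p$. If $\Lambda<1$, we are done,
so let $\Lambda\ge1$.

First suppose that $p_0=p>q$. If $p\le d$ or $q_0=q$, then $\Lambda>1$ by
\eqref{Lambda2}, and \eqref{Mr} holds with $r=p$ by Lemma \ref{transfer}. This
contradicts Lemma \ref{log}, in which we take $(\xi,\zeta)=(p,0)$ or
$(\xi,\zeta)=(d,2)/(d/p+2/q)$, respectively. Thus $p>d$ and $q_0>q$, and Lemma
\ref{edge} gives (B3).

In the remaining case $p_0>p$ or $p\le q$. If $\Lambda=1$, we have (B2). If
$\Lambda>1$, then \eqref{Mr} holds with $r=q$, and $p_0\ge q$ by Lemma
\ref{order}. Lemma \ref{log} with $r=q$ excludes the following three
possibilities:
\begin{itemize}
\item $p_0=q\le d$, by taking $(\xi,\zeta)=(q,0)$;
\item $q_0=q\le2$, by taking $(\xi,\zeta)=(0,q)$;
\item $p_0=q_0=q$, by taking $(\xi,\zeta)=(d,2)q/(d+2)$, which is allowed
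because $1<\Lambda\le(d+2)/q$.
\end{itemize}
So, if $p_0=q$, we have (A3). If $p_0>q$, then also $p_0>p$, and we have (A1)
or (A2).
\end{proof}

A large term $b^iD_iu$ does not by itself contradict an a priori estimate,
since it stands on the right-hand side. The last step is to cancel it by a
rapidly oscillating correction.

\begin{proof}[Proof of Theorem \ref{main} (ii)]
For $v\in\cU$ we have $\|v\|_{\E^{1,2}}\le N[Hv]_\beta$. This follows from
\eqref{equiv}, Minkowski's inequality, and the bound
$|F(t,x)|\le\int_0^1|D_1F(t,x-se_1)|\,ds$ for $F\in\cU$, where $e_1$ is the
first basis vector.

By Theorem \ref{necessary} estimate \eqref{M} fails. Hence for each $n\ge1$
there are $g\in\cG$ and $v\in\cU$ such that
\[
\bar g_{q_0,p_0,1}\le\varepsilon/n,\qquad\|v\|_{\E^{1,2}}\le1,\qquad
\|gD_1v\|_\E>n .
\]
Mollifying $g$ with a small parameter preserves these inequalities. So we may
assume that $g\in C_0^\infty$ and that it vanishes for $t\notin(-1,2)$.

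Put $h=gD_1v\in C_0^\infty$. For any $k\ge1$, one of the functions
$\omega=\cos(kx^1)$, $\omega=\sin(kx^1)$ satisfies
$\|\omega h\|_\E\ge\|h\|_\E/2$. With this $\omega$ let
\begin{equation}\label{osc}
b_n=\omega ge_1,\qquad u_n=v+k^{-2}\omega h .
\end{equation}
As $k\to\infty$, we have uniformly on $\bR^{d+1}$
\begin{gather*}
u_n=v+O(k^{-2}),\qquad\partial_tu_n=\partial_tv+O(k^{-2}),\\
\Delta u_n=\Delta v-\omega h+O(k^{-1}),\qquad
b_n^iD_iu_n=\omega h+O(k^{-1}).
\end{gather*}
Thus, for $k$ large enough,
\[
\|u_n\|_\E+\|\partial_tu_n+\Delta u_n+b_n^iD_iu_n\|_\E\le N,\qquad
\|\Delta u_n\|_\E\ge n/2-N,
\]
with $N$ independent of $n$.

Shift $b_n$ and $u_n$ by $10n$ in time and set $b=\sum_nb_n$. A cylinder of
radius at most $1$ meets the support of at most one $b_n$. Hence $b$ is smooth,
$\bar b_{q_0,p_0,1}\le\varepsilon$, and for every $n$
\[
\bar b_{q_0,p_0,\rho}\le\frac\varepsilon n\vee
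\Big(\rho\max_{i\le n}\sup|b_i|\Big),\qquad\rho\le1 .
\]
This proves the first claim.

Suppose now that, for some $\lambda$, equation \eqref{eq} has a unique solution
$u\in\E^{1,2}$ for every $f\in\E$. The linear map $f\mapsto u$ has closed
graph, because $b$ is locally bounded. Therefore it is bounded from $\E$ to
$\E^{1,2}$. Applying it to $f=\cL u_n-\lambda u_n$ leads to a contradiction.
\end{proof}

\begin{remark}\label{loss}
Let $(q_0,p_0)$ be admissible with $p_0<q$. Then in \eqref{apriori} one cannot
take $\kappa<2(1/p_0-1/q)$, even for $a=(\delta^{ij})$ and $\rho_a=1$.

Indeed, let $\rho_b=2^{-l}$, $\lambda=\lambda_0\rho_b^{-2}$, and $n=4^l$. Let
$v$ be the sum of the $\ell_Q^2\phi^Q$ over all $Q\in\bD_l$ lying in $Q_0$, so
that $\lambda|v|+Hv\le N$. For a large integer $m$ put
\[
g=2^ln^{1/p_0}I_\Gamma,\qquad
\Gamma=\big\{(t,x)\in Q_0:\ \lfloor nt\rfloor=\lfloor n\{2^mx^1\}\rfloor\big\},
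\]
where $\{\cdot\}$ is the fractional part. For $Q\in\bD_j$, the quantity
$\ell_Q\|g\|_{q_0,p_0;Q}$ is at most $2^{l-j}$ if $l\le j\le m$, and at most
$2^{l-m}n^{1/p_0}\le1$ if $j>m$. Hence $\bar g_{q_0,p_0,\rho_b}\le N$.

For $x$ in the copies of $B_*$ in the cubes of level $l$, we have
$gD_1v=n^{1/p_0}$ on a time interval of length $1/(4n)$. So
$\|gD_1v\|_\E\ge cn^{1/p_0-1/q}$. Multiply $g$ by a small constant, mollify it,
and use \eqref{osc}. This produces $b$ and $u$ such that
\[
\bar b_{q_0,p_0,\rho_b}\le\hat b,\qquad\|\cL u-\lambda u\|_\E\le N,\qquad
\|\Delta u\|_\E\ge c\rho_b^{-2(1/p_0-1/q)}-N .
\]
We do not know the best value of $\kappa$ for pairs that are not of type A.
\end{remark}

\end{document}
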